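\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Isomorphism classes of Fock spaces]{Summing operators and isomorphism classes of weighted Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20, 46E15, 46B03, 46J15, 47B10}
\keywords{Fock space; summing operator; isomorphic classification; planar uniform algebra}

\begin{document}

\maketitle

\begin{abstract}
For every $1\le p\le\infty$, $p\neq2$, we construct a smooth weight $v$ on the complex plane such that the Fock space $F^p_v$ is not isomorphic to $\ell^p$, nor to any complemented subspace of $L^p$ or of the Hardy space $H^p$. The ratio of $v$ to the Gaussian weight may grow as slowly as one wishes. For $1<p<2$ there is a continuum of isomorphism classes, and for $p=\infty$ Lusky's classification does not extend to non-radial weights. The method also gives a plane domain $\Omega$ such that $H^\infty(\Omega)$ is not isomorphic to $H^\infty(\D)$ and $R(\overline\Omega)$ is not isomorphic to the disc algebra. The theorems of Mityagin--Pe\l czy\'nski and of Bourgain on summing operators fail for these algebras.
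\end{abstract}

\section{Introduction}

The isomorphic theory of weighted spaces of analytic functions goes back to Lindenstrauss and Pe\l czy\'nski \cite{LP}, who identified the Bergman spaces of the disc with the spaces $\ell^p$. Given a weight, that is, a positive continuous function $v$ on $\C$, and $1\le p\le\infty$, the corresponding space of entire functions is
$$F^p_v=\{f\in H(\C):\ fv\in L^p(\C,dA)\}.$$
For $v(z)=e^{-\alpha|z|^2/2}$ this is the Fock space $F^p_\alpha$, which is isomorphic to $\ell^p$ (see \cite{GW,Galbis}). Radial weights produce very few other spaces. Lusky \cite{Lusky} proved that for a radial, rapidly decreasing weight the space $H^\infty_v=F^\infty_v$ is isomorphic to $\ell^\infty$ or to $H^\infty$. Harutyunyan and Lusky \cite{HL} obtained a similar dichotomy for $p=1$.

Much of the operator theory on these spaces rests on such results. In their study of the Hausdorff operators
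$$\mathscr H_\mu f(z)=\int_0^\infty f\Big(\frac zt\Big)\frac{d\mu(t)}t,$$
Blasco and Galbis \cite{BG} use Lusky's construction to treat general radial weights, and the isomorphism with $\ell^p$ to obtain summing properties. For instance, a bounded operator from $F^\infty_\alpha$ into $F^q_\alpha$, $2<q<\infty$, is automatically $r$-summing for $r>q$. One would like to know whether this structure belongs to entire functions of one variable as such, or only to radial or regular weights. For an arbitrary weight, the subspace $H^0_v$ of functions for which $fv$ vanishes at infinity embeds in $c_0$ \cite{BW}. It is also known that the orthogonal projection may be unbounded on weighted $L^p$ spaces (see \cite{CP}), but this says nothing about other projections or about the isomorphism type.

We answer the question for all $1\le p\le\infty$. Theorem \ref{th:main} states that \emph{for every $p\ne2$ there is a weight $v$ such that $F^p_v$ is not isomorphic to a complemented subspace of $H^p$ or of any $L^p$-space}. Thus $F^p_v$ is not isomorphic to $\ell^p$ and is not the range of any bounded projection on the weighted $L^p$ space. The weight can be chosen smooth, decreasing along rays, and with
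$$e^{-\alpha|z|^2/2}\le v(z)\le\Theta(|z|)e^{-\alpha|z|^2/2},$$
where $\Theta$ is any prescribed function increasing to infinity. This is optimal, because a bounded $\Theta$ gives back $F^p_\alpha$. For $1<p<2$ such weights produce a continuum of pairwise non-isomorphic spaces (Theorem \ref{th:small}). For $p=\infty$ there is a bounded operator from $H^\infty_v$ into $\ell^q\simeq F^q_\alpha$, $2<q<\infty$, which is not $r$-summing for any $r$ (Theorem \ref{th:sup}).

The same question arises, without any weight, for algebras of analytic functions on plane sets. Properties of the disc algebra such as the Dunford--Pettis and Pe\l czy\'nski properties hold for $R(K)$ and $A(K)$ for all compact $K\subset\C$ (see \cite{Sa}). Grothendieck's theorem has been extended to uniform algebras admitting a substitute for harmonic conjugation \cite{KZ}. Mityagin and Pe\l czy\'nski \cite{MP} used summing operators to distinguish the disc algebra from algebras of several variables. We show that their invariant already distinguishes between plane domains. According to Theorem \ref{th:plane}, \emph{there is a domain $\Omega\subset\C$ such that neither $H^\infty(\Omega)$ nor $R(\overline\Omega)$ is isomorphic to a complemented subspace of $H^\infty$, of the disc algebra or of a space of continuous functions}. To our knowledge, no weights or plane domains with these properties were known.

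All the examples come from rational functions whose poles are arranged along a tree, at rapidly decreasing scales. Such functions behave like martingales with polynomial increments, and we are free to choose the law of the steps. Martingales with analytic increments were introduced by Garling \cite{Garling}, and multiscale models of the Cauchy transform are familiar from the study of Cantor sets (see \cite{MTV}). The norms used for $p>2$ are of the kind considered by Rosenthal \cite{R} and by Alspach and Tong \cite{AT}.

Section \ref{sec:pre} fixes the notation. Sections \ref{sec:pert} and \ref{sec:tree} place spaces of polynomials, and then spaces of martingales, inside Fock spaces as complemented subspaces. Sections \ref{sec:small} and \ref{sec:large} treat $p<2$ and $2<p<\infty$. Section \ref{sec:sum} deals with summing operators and $p=\infty$, and Section \ref{sec:plane} with plane domains.

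\section{Preliminaries and notation}\label{sec:pre}

We fix $\alpha>0$ and a non-decreasing unbounded function $\Theta:[0,\infty)\to[1,\infty)$. We put $v_\alpha(z)=e^{-\alpha|z|^2/2}$, $\|f\|_{p,v}=\|fv\|_{L^p}$ and $\|f\|_{p,\alpha}=\|fv_\alpha\|_{L^p}$. The space of measurable functions with $\|f\|_{p,\alpha}<\infty$ is $L^p_\alpha$. Constants $c,C>0$ may change from line to line and depend only on the exponents, unless we say otherwise. The conjugate exponent of $p$ is $p'$.

The following facts can be found in \cite[Chapter 2]{Z}. One has $|f|v_\alpha\le C_\alpha\|f\|_{p,\alpha}$ for $f\in F^p_\alpha$. The orthogonal projection $P_\alpha$ is bounded from $L^p_\alpha$ onto $F^p_\alpha$. The Weyl operators $W_wf(z)=e^{\alpha z\bar w-\alpha|w|^2/2}f(z-w)$ satisfy
$$|W_wf(z)|v_\alpha(z)=|f(z-w)|v_\alpha(z-w),$$
so they are isometries of $L^p_\alpha$ and of $F^p_\alpha$.

Let $\mathcal P_N$ be the space of polynomials of degree less than $N$, and let $T_Nf\in\mathcal P_N$ be the Taylor polynomial of $f$ at $0$. For $1<p<\infty$ the operators $T_N$ are uniformly bounded on $F^p_\alpha$, by the M.~Riesz theorem applied on each circle.

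\begin{definition}
A weight $v$ is \emph{almost Gaussian} if it is $C^\infty$, satisfies $v_\alpha(z)\le v(z)\le\Theta(|z|)v_\alpha(z)$, and $v(z)e^{\alpha|z|^2/4}$ is non-increasing along every ray from the origin.
\end{definition}

\begin{rmk}
The boundedness criterion of \cite{BG} for Hausdorff operators holds for these weights: if $\mu\ge0$ and $\int d\mu(t)/t<\infty$, then $\mathscr H_\mu$ is bounded on $F^p_v$ if and only if $\mu(0,1)=0$. Indeed, the dilations $f\mapsto f(\cdot/t)$, $t\ge1$, are uniformly bounded. For $t\le2$ this follows from $v(tz)\le v(z)$, and for $t\geq2$ from $|f(z/t)|\le C_\alpha\|f\|_{p,v}e^{\alpha|z|^2/8}$. Conversely, the eigenvalues $\int t^{-n-1}d\mu(t)$ are unbounded if $\mu(0,1)>0$.
\end{rmk}

For a finite dimensional space $E$ and a Banach space $X$ we write
$$\gamma(E,X)=\inf\{\|J\|\|Q\|:\ J:E\to X,\ Q:X\to E,\ QJ=\mathrm{id}_E\}.$$
If $X$ is isomorphic to a complemented subspace of $Y$, then $\gamma(E,Y)\le C\gamma(E,X)$ with $C$ independent of $E$. Approximation by simple functions gives $\gamma(E,\ell^p)\le\gamma(E,L^p(\lambda))$ for every measure $\lambda$. Recall also that $\ell^p$ is isomorphic to a complemented subspace of $H^p=H^p(\D)$, and that $H^p$ is complemented in $L^p(\mathbb T)$ when $1<p<\infty$.

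We refer to \cite{DJT} for the $r$-summing norm $\pi_r$ and the $r$-integral norm $\iota_r$. If $E$ is finite dimensional and $U:X\to E$, then $\iota_r(U)$ is the infimum of $\|A\|\|B\|$ over all factorizations
$$U:X\xrightarrow{\ A\ }L^\infty(\lambda)\hookrightarrow L^r(\lambda)\xrightarrow{\ B\ }E$$
with $\lambda$ a probability measure.

\begin{theorem}\label{th:known}
Let $X$ be a space $C(S)$, the disc algebra or $H^\infty$.
\begin{itemize}
\item[(i)] If $2<q<r<\infty$, every bounded operator $X\to\ell^q$ is $r$-summing.
\item[(ii)] If $1<r<\infty$, every $r$-summing operator on $X$ is $r$-integral.
\end{itemize}
\end{theorem}

For $C(S)$ see \cite{DJT}. For the disc algebra, (i) is due to Bourgain \cite[Section 2]{Bo} (see also \cite{K}) and (ii) to Mityagin and Pe\l czy\'nski \cite{MP} (see also \cite[Section 2]{P}). As is well known, they carry over to $H^\infty$ by local reflexivity. Both properties clearly pass to complemented subspaces.

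\section{Perturbations of the Gaussian weight}\label{sec:pert}

\begin{definition}
A \emph{$p$-polynomial space} is a space $\mathcal P_N$ with a norm of the form $\|P\|=\|(\rho_sP(s))_{s\in S}\|_{\ell^p}$, where $S\subset\C$ is a finite set with at least $N$ points and $\rho_s>0$.
\end{definition}

\begin{lem}\label{lem:local}
Let $E$ be a $p$-polynomial space of dimension $N$ and let $\eps>0$. There is a function $0\le h\in C_c^\infty(\D)$ such that $[f]=\|fv_\alpha h\|_{L^p}$ has the following properties.
\begin{itemize}
\item[(i)] The Banach--Mazur distance from $(\mathcal P_N,[\,\cdot\,])$ to $E$ is at most $2$.
\item[(ii)] $\|P\|_{p,\alpha}\le\eps[P]$ for $P\in\mathcal P_N$.
\item[(iii)] $[f-T_Nf]\le\eps\|f\|_{p,\alpha}$ for $f\in F^p_\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h_0$ be a sum of smooth non-negative bumps of $L^p$-norms $\rho_s$, concentrated near the points $s\in S$. If the bumps are narrow enough, then $\frac34\|P\|_E\le\|Ph_0\|_{L^p}\le\frac32\|P\|_E$ on $\mathcal P_N$. For small $\eta>0$ put
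$$h(z)=\eta^{\frac12-N-\frac2p}\,\frac{h_0(z/\eta)}{v_\alpha(z)},\qquad\text{so that}\qquad[f]=\eta^{\frac12-N}\|f(\eta\,\cdot)h_0\|_{L^p}.$$
This gives (i). In the rest of the proof constants may depend on $E$, $h_0$ and $\alpha$, but not on $\eta$. If $P=\sum_{m<N}c_mz^m$, then
$$[P]\ge c\,\eta^{\frac12-N}\max_m|c_m|\eta^m\ge c\,\eta^{-1/2}\|P\|_{p,\alpha}.$$
Also $|f-T_Nf|(z)\le C|z|^N\|f\|_{p,\alpha}$ for $|z|\le1$, whence $[f-T_Nf]\le C\eta^{1/2}\|f\|_{p,\alpha}$. It remains to take $\eta$ small.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $1\le p\le\infty$ and let $(E_j)_{j\ge1}$ be $p$-polynomial spaces. There is an almost Gaussian weight $v$ such that:
\begin{itemize}
\item[(i)] $\gamma(E_j,F^p_v)\le8$ for all $j$. If $p=\infty$, the same holds for $H^0_v$.
\item[(ii)] If $1<p<\infty$, then $F^p_v$ is isomorphic to a complemented subspace of $F^p_\alpha\oplus(\sum_jE_j)_{\ell^p}$.
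\end{itemize}
\end{proposition}

\begin{proof}
Let $N_j=\dim E_j$, and let $h_j$ and $[\,\cdot\,]_j$ be given by Lemma \ref{lem:local} with $\eps=2^{-j}$. If $1<p<\infty$, the operator $K_j=T_{N_j}P_\alpha$ has finite rank on $L^p_\alpha$. Hence there is $R_j\ge1$ with $\|K_j-\chi_jK_j\chi_j\|\le2^{-j}$, where $\chi_j$ is the indicator of the disc $D(0,R_j)$. For $p=1,\infty$ put $R_j=1$.

We choose points $w_j$ inductively, and write $W_j=W_{w_j}$. If $|w_j|$ increases fast enough, the following conditions hold.
\begin{itemize}
\item[(a)] The discs $D(w_j,R_j)$ are pairwise disjoint.
\item[(b)] $1+h_j(z-w_j)\le\Theta(|z|)$ and $|\nabla h_j(z-w_j)|\le\alpha|z|/2$ for all $z$.
\item[(c)] $[W_i^{-1}W_jP]_i\le2^{-i-j}\|P\|_{p,\alpha}$ for $i\ne j$ and $P\in\mathcal P_{N_j}$.
\end{itemize}
For (c) we use that $|P|v_\alpha$ tends to $0$ at infinity, uniformly on bounded subsets of $\mathcal P_{N_j}$. By (a) and (b) the weight
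$$v(z)=v_\alpha(z)\Big(1+\sum_jh_j(z-w_j)\Big)$$
is almost Gaussian. Put $\|f\|_*=\|([W_j^{-1}f]_j)_j\|_{\ell^p}$. Then
$$\max\{\|f\|_{p,\alpha},\|f\|_*\}\le\|f\|_{p,v}\le\|f\|_{p,\alpha}+\|f\|_*.$$

(i) For $P\in\mathcal P_{N_j}$, condition (c) and Lemma \ref{lem:local}(ii) give
$$\|W_jP\|_{p,v}\le[P]_j+2\|P\|_{p,\alpha}\le2[P]_j.$$
If $p=\infty$, (c) also shows that $W_jP\in H^0_v$. Let $Q_j=T_{N_j}W_j^{-1}$. Then $Q_jW_jP=P$, and Lemma \ref{lem:local}(iii) gives
\begin{equation}\label{eq:Qj}
[Q_jf]_j\le[W_j^{-1}f]_j+2^{-j}\|f\|_{p,\alpha}\le2\|f\|_{p,v}.
\end{equation}
Now (i) follows from Lemma \ref{lem:local}(i).

(ii) Let $Y$ be the $\ell^p$-sum of the spaces $(\mathcal P_{N_j},[\,\cdot\,]_j)$. By the first inequality in (\ref{eq:Qj}), $Af=(f,(Q_jf)_j)$ is bounded from $F^p_v$ into $F^p_\alpha\oplus Y$.

The operators $W_j\chi_jK_j\chi_jW_j^{-1}$ are uniformly bounded and act on disjoint discs. Hence $\sum_jW_jK_jW_j^{-1}$ converges strongly on $L^p_\alpha$. Its restriction to $F^p_\alpha$ is $\Pi=\sum_jW_jQ_j$. By Lemma \ref{lem:local}(iii) and (c),
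$$[W_i^{-1}(g-\Pi g)]_i\le C2^{-i}\|g\|_{p,\alpha},$$
so $\mathrm{id}-\Pi$ is bounded from $F^p_\alpha$ into $F^p_v$. For $(P_j)\in Y$ and $f=\sum_jW_jP_j$ we have
$$\|f\|_{p,\alpha}\le\sup_j[P_j]_j,\qquad[W_i^{-1}f]_i\le[P_i]_i+2^{-i}\sup_j[P_j]_j.$$
Therefore $B(g,(P_j))=g-\Pi g+\sum_jW_jP_j$ is bounded from $F^p_\alpha\oplus Y$ into $F^p_v$. Finally $BA=\mathrm{id}$.
\end{proof}

\section{Spaces of functions on trees}\label{sec:tree}

A \emph{labelled tree} is a finite tree with a root $o$ in which every vertex $s\ne o$ carries a label $\xi_s\in\C\setminus\{0\}$, and distinct children of a vertex have distinct labels. Vertices without children are leaves, and the others are inner vertices. The generation of $t$ is $|t|$, with $|o|=0$.

\begin{definition}
Let $d\ge1$, and suppose that every inner vertex has more than $d$ children. Consider the functions $F$ on the vertices such that, for each inner vertex $t$, there is a polynomial $f_t$ of degree at most $d$ with $f_t(0)=0$ and
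$$F(s)=F(t)+f_t(\xi_s)\qquad\text{for every child $s$ of $t$}.$$
Given numbers $\rho_x>0$ indexed by the leaves, the space of these functions with the norm $\|(\rho_xF(x))_x\|_{\ell^p}$ is called a \emph{$p$-tree space}.
\end{definition}

The polynomial $F(t)+f_t$ is determined by the values of $F$ at the children of $t$. So the values at the leaves determine $F$ and all the $f_t$, and we do have a norm.

For a small parameter $\ell>0$ we define points and rational functions by
\begin{equation}\label{eq:points}
z_o=0,\qquad z_s=z_t+\frac{\ell^{|t|+1}}{\xi_s}\ \ (s\text{ a child of }t),\qquad\zeta_t(z)=\frac{\ell^{|t|+1}}{z-z_t}.
\end{equation}
If $s\neq t$ and their last common ancestor has generation $m$, then $|z_s-z_t|/\ell^{m+1}$ has a finite positive limit as $\ell\to0$. Here a vertex counts as an ancestor and a descendant of itself. Consequently the points $z_s$ are distinct for small $\ell$, and for $s\neq t$
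\begin{equation}\label{eq:limit}
\lim_{\ell\to0}\zeta_t(z_s)=\begin{cases}\xi_{s'}&\text{if $s$ descends from a child $s'$ of $t$},\\0&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}\label{th:tree}
Proposition \ref{prop:glue} holds, with $16$ in place of $8$, for every sequence $(E_j)$ of $p$-tree spaces.
\end{theorem}

\begin{proof}
It suffices to show that each $p$-tree space is at distance at most $2$ from a $p$-polynomial space. Let $q_0(z)=\prod_t(z-z_t)^d$, the product being over the inner vertices, and let $N=\deg q_0+1$. By partial fractions,
$$F\mapsto R_F=F(o)+\sum_tf_t\circ\zeta_t$$
is a linear bijection onto $\{P/q_0:P\in\mathcal P_N\}$. By (\ref{eq:limit}), $R_F(z_x)\to F(x)$ as $\ell\to0$ for every leaf $x$, uniformly for $F$ in the unit ball. So for small $\ell$ the map $F\mapsto q_0R_F$ has distortion at most $2$, if $\mathcal P_N$ is normed by the points $z_x$ and the weights $\rho_x/|q_0(z_x)|$.
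\end{proof}

For $p<\infty$ we shall use the following tree spaces. Let $\nu$ be a probability measure whose support $D\subset\C\setminus\{0\}$ is finite and has more than $d$ points. Take the tree $\bigcup_{k\le n}D^k$, label each word by its last letter, and put $\rho_x=\nu^{\otimes n}(\{x\})^{1/p}$. The resulting space $M^p(n,d,\nu)$ is the subspace of $L^p(\nu^{\otimes n})$ formed by the functions
\begin{equation}\label{eq:mart}
F=a_0+\sum_{k=1}^n\sum_{m=1}^da_{k,m}\,\xi_k^m.
\end{equation}
Here $\xi_1,\dots,\xi_n$ are the coordinates, $a_0\in\C$, and $a_{k,m}$ is an arbitrary function of $\xi_1,\dots,\xi_{k-1}$.

\section{The case $1\le p<2$}\label{sec:small}

We write $L^p(\ell^q)$ for $L^p([0,1];\ell^q)$.

\begin{lem}\label{lem:stable}
Let $1\le p<q<2$. For every $n$ there is a $p$-tree space $M_n$ with $\gamma(\ell^q_n,M_n)\le C$ and, if $p>1$, $\gamma(M_n,L^p(\ell^q))\le C$.
\end{lem}

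\begin{proof}
Let $\theta_1,\dots,\theta_n$ be independent standard symmetric $q$-stable variables. We use the classical estimates
$$\Big\|\sum b_k\theta_k\Big\|_p\asymp\|b\|_q,\qquad\PP(|\theta_k|>t)\ge ct^{-q},$$
the second for $t$ at least the median of $|\theta_k|$. Let $\xi_k=\phi(\theta_k)$, where $\phi$ is odd, takes finitely many values, vanishes only at $0$, and satisfies $\|\xi_k-\theta_k\|_p\le\eta$. The number $\eta$ will be a small multiple of $1/n$. Let $\nu$ be the law of $\xi_k$ and $M_n=M^p(n,1,\nu)$. For $F=a_0+\sum a_k\xi_k\in M_n$ and $b\in\C^n$ put
$$QF=(\E a_k)_{k\le n},\qquad Jb=\sum b_k\xi_k.$$
Then $QJ=\mathrm{id}$ and $\|Jb\|_p\le(C+n\eta)\|b\|_q$.

To estimate $Q$, suppose that $b=QF$ has $\|b\|_q=1$. Choose events $A_k=\{|\theta_k|>t_k\}$ of probability $|b_k|^q/2$, and put $s_k=\operatorname{sgn}(\theta_k)1_{A_k}$. The tail estimate gives $\E(\theta_ks_k)\ge c|b_k|^{q-1}$, so $\E(\xi_ks_k)\ge c|b_k|^{q-1}-\eta$. Take unimodular $\lambda_k$ with $\lambda_kb_k=|b_k|$ and let
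$$g=\sum_kg_k,\qquad g_k=\lambda_ks_k\prod_{j>k}\frac{1-1_{A_j}}{1-\PP(A_j)}.$$
The $g_k$ have mean zero and disjoint supports, and $|g|\le2$ because $\sum\PP(A_j)=1/2$. If $i\ne k$, then $g_ka_i\xi_i$ is an odd function of $\theta_{\max(i,k)}$, so its mean is zero. By independence,
$$2\|F\|_p\ge\E(gF)=\sum_k|b_k|\,\E(\xi_ks_k)\ge c-n\eta.$$
Thus $\|Q\|\le C$ if $n\eta$ is small.

Now let $p>1$. Tangent martingale difference sequences have sums with comparable $L^p$-norms \cite{Hi}. Replacing the $\theta_k$ by independent copies, while keeping the $a_k$, we obtain
$$\Big\|\sum a_k\theta_k\Big\|_p\asymp\Big\|\Big(\sum|a_k|^q\Big)^{1/q}\Big\|_p.$$
Replacing $\theta_k$ by $\xi_k$ changes the left side by at most $n\eta$ times the right side. Since $a_0=\E F$, the space $M_n$ is uniformly isomorphic to the sum of $\C$ and the subspace of predictable sequences in $L^p(\nu^{\otimes n};\ell^q_n)$. The projection $(u_k)\mapsto(\E(u_k|\xi_1,\dots,\xi_{k-1}))$ onto that subspace is uniformly bounded. This is Stein's inequality, which follows by interpolation between the trivial case $q=p$ and Doob's inequality for $q=\infty$.
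\end{proof}

The next lemma is obtained by standard arguments.

\begin{lem}\label{lem:notcomp}
\begin{itemize}
\item[(i)] If $1<p\le q<s<2$, then $\sup_n\gamma(\ell^s_n,L^p(\ell^q))=\infty$.
\item[(ii)] If $1\le p<s<2$, then $\sup_n\gamma(\ell^s_n,H^p)=\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may regard all spaces as real. If the supremum is finite, then by duality $\ell^{s'}$ embeds in an ultrapower of $L^{p'}(\ell^{q'})$. Hence it embeds in a separable Banach lattice which is $q'$-convex and $p'$-concave. Such a lattice is order continuous and has a weak unit. By \cite[Proposition 1.c.8]{LT}, each of its subspaces either embeds in an $L^1$-space or contains a normalized sequence equivalent to a disjoint sequence.

The first alternative is excluded because $s'>2$. So $\ell^{s'}$ contains a normalized sequence satisfying an upper $\ell^{q'}$-estimate. This sequence is weakly null, and therefore has a subsequence equivalent to the unit vector basis of $\ell^{s'}$. That is impossible, since $s'<q'$.

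(ii) For $p>1$ this follows from (i) with $q=p$. For $p=1$ we change the density by an outer function, as in \cite{MP}. Let $J:\ell^s_n\to H^1$ and $Q:H^1\to\ell^s_n$ satisfy $QJ=\mathrm{id}$, and fix $1<r<s$. Since $\ell^s$ has type $s$, Maurey's factorization theorem (see \cite[III.H]{W}) gives a probability density $w$ on $\mathbb T$ such that
$$\|w^{-1/r'}Jb\|_r\le C\|J\|\|b\|_s,\qquad b\in\ell^s_n.$$
Let $G\in H^{r'}$ be outer with $|G|=(1+w)^{1/r'}$. The maps $b\mapsto Jb/G$ and $f\mapsto Q(Gf)$ show that $\gamma(\ell^s_n,H^r)\le C\|J\|\|Q\|$. The case $p=r$ now applies.
\end{proof}

\begin{theorem}\label{th:small}
Let $1\le p<2$. For each $q\in(p,2)$ there is an almost Gaussian weight $v(q)$ such that
$$\sup_n\gamma(\ell^q_n,F^p_{v(q)})<\infty.$$
The space $F^p_{v(q)}$ is not isomorphic to a complemented subspace of $H^p$ or of an $L^p$-space. If $p>1$, the spaces $F^p_{v(q)}$, $p<q<2$, are pairwise non-isomorphic.
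\end{theorem}

\begin{proof}
Apply Theorem \ref{th:tree} to the spaces $M_n$ of Lemma \ref{lem:stable}. This gives the first assertion. The second follows from Lemma \ref{lem:notcomp}(ii), because $\gamma(E,H^p)\le C\gamma(E,L^p(\lambda))$.

If $p>1$, Proposition \ref{prop:glue}(ii) and Lemma \ref{lem:stable} show that $F^p_{v(q)}$ is isomorphic to a complemented subspace of $L^p(\ell^q)$. By Lemma \ref{lem:notcomp}(i), it is not isomorphic to $F^p_{v(s)}$ for any $s\in(q,2)$.
\end{proof}

\section{The case $2<p<\infty$}\label{sec:large}

Let $\kappa=\frac12-\frac1p$. Given an integer $L\ge2$, put
$$n_j=L^{2^j},\qquad n=n_{L+1},\qquad R=L^\kappa,\qquad\beta_j=n_j^{-\kappa}=R^{-2^j}.$$
Let $Z_L$ be the space of matrices $x=(x_{kj})_{1\le k\le n,\,1\le j\le L}$ with the norm
$$\|x\|=\max\Big\{\Big(\sum_k\Big(\sum_j|x_{kj}|^2\Big)^{p/2}\Big)^{1/p},\ \Big(\sum_{k,j}\beta_j^2|x_{kj}|^2\Big)^{1/2}\Big\}.$$

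\begin{lem}\label{lem:Zin}
There is a $p$-tree space $M$ with $\gamma(Z_L,M)\le C$.
\end{lem}

\begin{proof}
Choose $N$ so large that $R^{(2-p)N}\le\beta_L^2$, and put $\tau=R^{-pN}$ and $d=N+2^L$. Let $\sigma$ be the uniform measure on the roots of unity of some order greater than $d$. We take the order so large that $\|f\|_{L^p(\sigma)}\le2\|f\|_{L^p(\mathbb T)}$ whenever $\deg f\le d$. Let $\sigma_R$ be the image of $\sigma$ under $\xi\mapsto R\xi$, and put
$$\nu=(1-\tau)\sigma+\tau\sigma_R,\qquad M=M^p(n,d,\nu).$$
The functions $1,\xi,\dots,\xi^d$ are orthogonal for both $\sigma$ and $\sigma_R$.

The monomial $\phi_j(\xi)=\beta_j\xi^{N+2^j}$ has modulus $\beta_j\le1$ on $|\xi|=1$ and modulus $R^N=\tau^{-1/p}$ on $|\xi|=R$. The classical $L^p$ estimate for lacunary series and the choice of $N$ give
$$\Big\|\sum_jy_j\phi_j\Big\|_{L^p(\nu)}\le C\|y\|_2,\qquad\Big\|\sum_jy_j\phi_j\Big\|^2_{L^2(\nu)}\le2\sum_j\beta_j^2|y_j|^2.$$
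Rosenthal's inequality \cite{R} bounds the $L^p$-norm of a sum of independent mean zero variables $X_k$ by a constant times $(\sum\|X_k\|_p^p)^{1/p}+(\sum\|X_k\|_2^2)^{1/2}$. Hence $Jx=\sum_{k,j}x_{kj}\phi_j(\xi_k)$ satisfies $\|Jx\|_p\le C\|x\|$.

For $F$ as in (\ref{eq:mart}) define $QF=x$ by $x_{kj}=\beta_j^{-1}\E a_{k,N+2^j}$. Then $QJ=\mathrm{id}$. The functions $d_k=\sum_ma_{k,m}\xi_k^m$ are the martingale differences of $F$. Since $|\xi_k|\ge1$, orthogonality gives
$$\sum_{k,j}\beta_j^2|x_{kj}|^2\le\sum_k\|d_k\|_2^2\le\|F\|_p^2.$$
If we keep only the part $\tau\sigma_R$ of the law of $\xi_k$, we obtain
$$\E|d_k|^p\ge\tau\,\E\Big(\sum_mR^{2m}|a_{k,m}|^2\Big)^{p/2}\ge\E\Big(\sum_j\beta_j^{-2}|a_{k,N+2^j}|^2\Big)^{p/2}.$$
By Jensen's inequality the last expression is at least $(\sum_j|x_{kj}|^2)^{p/2}$. Finally $(\sum\|d_k\|_p^p)^{1/p}\le2\|F\|_p$, by interpolation between $p=2$ and $p=\infty$. Therefore $\|Q\|\le2$.
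\end{proof}

\begin{lem}\label{lem:Zout}
For every measure $\lambda$ one has $\gamma(Z_L,L^p(\lambda))\ge cL^\kappa$.
\end{lem}

\begin{proof}
Suppose that $\gamma(Z_L,L^p(\lambda))<\Gamma$ and write $s=p'$, so that $1/s=\frac12+\kappa$. By duality there is $T:Z_L^*\to L^s(\lambda)$ with $\|y\|_*\le\|Ty\|_s\le\Gamma\|y\|_*$. Let $g_{kj}$ be the images of the unit matrices. For a set $A$ of pairs $(k,j)$ put
$$\Phi(A)=\int\Big(\sum_{(k,j)\in A}|g_{kj}|^2\Big)^{s/2}d\lambda.$$
The norm of $Z_L^*$ is invariant under changes of sign, so Khintchine's inequality gives
$$\|1_A\|_*^s\le\Phi(A)\le C\Gamma^s\|1_A\|_*^s.$$

For $1\le j\le L+1$ let $\mathcal B_j$ be the partition of $\{1,\dots,n\}$ into intervals of length $n_j$. Each $\mathcal B_j$ refines $\mathcal B_{j+1}$. We need three estimates.

First, the indicator of a row has dual norm at most $\sqrt L$, so
\begin{equation}\label{eq:row}
\Phi(\{k\}\times\{1,\dots,L\})\le C\Gamma^sL^{s/2}.
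\end{equation}
Next, for $B\in\mathcal B_j$ the indicator of $B\times\{j\}$ has norm $n_j^{1/p}$ in $Z_L$. Its dual norm is therefore at least $n_j^{1/s}$, and
\begin{equation}\label{eq:short}
\sum_{B\in\mathcal B_j}\Phi(B\times\{j\})\ge n.
\end{equation}
Lastly, for $B\in\mathcal B_{j+1}$ the dual norm of the indicator of $B\times\{j\}$ is at most $n_{j+1}^{1/2}/\beta_j=n_{j+1}^{1/s}(n_j/n_{j+1})^\kappa$. Hence
\begin{equation}\label{eq:long}
\sum_{B\in\mathcal B_{j+1}}\Phi(B\times\{j\})\le C\Gamma^snL^{-\kappa s}.
\end{equation}

For $u\in[0,\infty)^n$ let $S_j(u)=\sum_{B\in\mathcal B_j}(\sum_{k\in B}u_k)^{s/2}$. Since $s/2<1$, differentiation shows that $S_j-S_{j+1}$ is non-decreasing in each coordinate. So for any $u^1,\dots,u^L\in[0,\infty)^n$ with sum $u$,
$$\sum_{j=1}^L(S_j-S_{j+1})(u^j)\le\sum_{j=1}^L(S_j-S_{j+1})(u)\le S_1(u)\le\sum_ku_k^{s/2}.$$
We apply this to $u^j_k=|g_{kj}|^2$ and integrate. By (\ref{eq:row})--(\ref{eq:long}),
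$$L\big(n-C\Gamma^snL^{-\kappa s}\big)\le C\Gamma^snL^{s/2}.$$
As $s/2=1-\kappa s$, this yields $1\le C\Gamma^sL^{-\kappa s}$.
\end{proof}

\begin{theorem}\label{th:large}
Let $2<p<\infty$. There is an almost Gaussian weight $v$ such that $F^p_v$ is not isomorphic to a complemented subspace of an $L^p$-space or of $H^p$.
\end{theorem}

\begin{proof}
Theorem \ref{th:tree} and Lemma \ref{lem:Zin} give a weight with $\sup_L\gamma(Z_L,F^p_v)<\infty$. Now use Lemma \ref{lem:Zout}.
\end{proof}

\section{Summing operators}\label{sec:sum}

In what follows $n\ge1$ and $1/\eps\ge2$ are integers.

\begin{definition}\label{def:system}
An \emph{$(n,\eps)$-system with constant $\Lambda$} in a Banach space $X$ consists of:
\begin{itemize}
\item vectors $g_1,\dots,g_n\in X$;
\item a finite probability space $\Sigma$ with independent unimodular variables $x_1,\dots,x_n$ of mean zero;
\item an operator $V:X\to L^\infty(\Sigma)$ with $\|V\|\le\Lambda$.
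\end{itemize}
Writing $Uf=(\E(\bar x_k\,Vf))_{k\le n}$, we require that for all $b\in\C^n$, $f\in X$ and $k\le n$,
\begin{gather}
\Big\|\sum b_kg_k\Big\|\le\Lambda\big(\|b\|_1+\eps^{-1}\|b\|_\infty\big),\label{eq:S1}\\
\|Uf\|_\infty\le\Lambda\eps\|f\|,\label{eq:S2}\\
|(Ug_k)_k|\ge1/2.\label{eq:S3}
\end{gather}
\end{definition}

\begin{proposition}\label{prop:system}
Suppose that $X$ has an $(n,\eps)$-system for all $n$ and $\eps$, with a fixed constant $\Lambda$.
\begin{itemize}
\item[(i)] For each $2<q<\infty$ there is a bounded operator $X\to\ell^q$ which is not $r$-summing for any $r<\infty$.
\item[(ii)] For each $1<r<2$ there is an $r$-summing operator on $X$ which is not $r$-integral.
\end{itemize}
In particular, $X$ is not isomorphic to a complemented subspace of $H^\infty$, of the disc algebra or of a space $C(S)$.
\end{proposition}

\begin{proof}
(i) Bessel's inequality gives $\|Uf\|_2\le\Lambda\|f\|$. Together with (\ref{eq:S2}), this shows that $U:X\to\ell^q$ has norm at most $\Lambda\eps^{1-2/q}$. Fix $r$ and take $n\ge\eps^{-r}$. By (\ref{eq:S1}) the weak $\ell^r$-norm of $(g_k)$ is
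$$\sup_{\|b\|_{r'}\le1}\Big\|\sum b_kg_k\Big\|\le\Lambda(n^{1/r}+\eps^{-1})\le2\Lambda n^{1/r}.$$
So (\ref{eq:S3}) gives $\pi_r(U)\ge1/(4\Lambda)$. Letting $\eps\to0$, we see that $\pi_r$ is not dominated by the operator norm, for any $r$. Hence the closed, convex, symmetric sets $\{T:\pi_r(T)\le r\}$, $r\in\mathbb N$, have empty interior in $\mathcal L(X,\ell^q)$. By Baire's theorem some operator belongs to none of them. Since $\pi_r$ decreases with $r$, it is not $r$-summing for any $r$.

(ii) Let $E$ be $\C^n$ with the norm
$$\|a\|_E=\max\{\|a\|_2,\ \eps^{-1}n^{-1/r}\|a\|_r\}.$$
The dual form of Khintchine's inequality gives $\|Uf\|_2\le C\|Vf\|_{L^r(\Sigma)}$. By (\ref{eq:S2}), $\eps^{-r}n^{-1}\|Uf\|_r^r$ is an average of $r$-th powers of moduli of functionals of norm at most $\Lambda$. Therefore $\pi_r(U:X\to E)\le C\Lambda$.

Suppose that $U$ factors through $A:X\to L^\infty(\lambda)$ and $B:L^r(\lambda)\to E$, where $\lambda$ is a probability measure and $\|A\|\le1$. Write
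$$Ag_k=y_k+z_k,\qquad y_k=Ag_k\cdot1_{\{|Ag_k|\le2\Lambda\}}.$$
Almost everywhere, $|\sum b_kAg_k|$ is bounded by the right side of (\ref{eq:S1}) for all $b$. At such a point take $b_k=\bar z_k/|z_k|$ if $z_k\neq0$, and $b_k=0$ otherwise. Then $\Lambda\|b\|_1\le\frac12\sum|z_k|$, and so $\sum|z_k|\le2\Lambda/\eps$. It follows that
$$\sum_k|(Bz_k)_k|\le\|B\|\,n^{1-1/r}\Big(\int\sum_k|z_k|^rd\lambda\Big)^{1/r}\le2\Lambda\|B\|\,\eps^{-1}n^{1-1/r}.$$
On the other hand $\|a\|_1\le\eps n\|a\|_E$. Averaging over independent signs and using $r<2$, we get
$$\sum_k|(By_k)_k|\le\E\Big\|B\sum_k\pm y_k\Big\|_1\le\eps n\|B\|\,\E\Big\|\sum_k\pm y_k\Big\|_{L^2(\lambda)}\le2\Lambda\|B\|\,\eps n^{3/2}.$$
By (\ref{eq:S3}) the two sums add up to at least $n/2$. Hence
$$\iota_r(U)\ge\frac1{4\Lambda}\big(\eps\sqrt n+\eps^{-1}n^{-1/r}\big)^{-1}.$$
Fix $\delta\in(r,2)$ and let $n$ be the integer part of $\eps^{-\delta}$. The right side then tends to infinity as $\eps\to0$. After rescaling we find operators $U_i:X\to E_i$ with $\pi_r(U_i)\le2^{-i}$ and $\iota_r(U_i)\ge i$. The operator $(U_i)_i:X\to(\sum E_i)_{\ell^1}$ is $r$-summing and not $r$-integral.

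The last assertion follows from either part of Theorem \ref{th:known}.
\end{proof}

\begin{theorem}\label{th:sup}
There is an almost Gaussian weight $v$ such that all the conclusions of Proposition \ref{prop:system} hold for $X=H^\infty_v$ and for $X=H^0_v$.
\end{theorem}

\begin{proof}
Systems pass to a space $X$ from any space $E$ with $\gamma(E,X)\le16$, with a controlled constant. There are countably many pairs $(n,\eps)$. By Theorem \ref{th:tree} it is therefore enough to find, for each pair, an $\infty$-tree space having an $(n,\eps)$-system with constant $2$.

The inner vertices are the words $t\in\{-1,1\}^k$, $0\le k<n$. Each has three children: the words $(t,\pm1)$, labelled $\pm\eps$, and an additional leaf $t^*$, labelled $1$. We take $d=1$ and $\rho\equiv1$, and write $f_t(\xi)=a_t\xi$. Since $F(t)$ is the mean of $F(t,1)$ and $F(t,-1)$, we have $|F(t)|\le\|F\|$. Thus $|a_t|=|F(t^*)-F(t)|\le2\|F\|$.

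Let $\Sigma=\{-1,1\}^n$ with the uniform measure and coordinates $x_k$, and let $VF=F|_\Sigma$. Then $(UF)_k$ is $\eps$ times the mean of $a_t$ over $|t|=k-1$, which proves (\ref{eq:S2}). Define $g_k$ by $g_k(o)=0$, $a_t=1/\eps$ for $|t|=k-1$, and $a_t=0$ otherwise. Then $Vg_k=x_k$, so (\ref{eq:S3}) holds. The function $\sum b_kg_k$ equals $\sum b_kx_k$ on $\Sigma$. At a leaf $t^*$ with $|t|=m$ it equals $\sum_{k\le m}b_kt_k+b_{m+1}/\eps$. This gives (\ref{eq:S1}).
\end{proof}

Every $L^\infty$-space is a space $C(S)$. Theorems \ref{th:small}, \ref{th:large} and \ref{th:sup} together give the following result.

\begin{theorem}\label{th:main}
Let $1\le p\le\infty$, $p\ne2$. There is an almost Gaussian weight $v$ such that $F^p_v$ is not isomorphic to a complemented subspace of $H^p$ or of any $L^p$-space. In particular, $F^p_v$ is not isomorphic to $\ell^p$, and there is no bounded projection from $\{f:fv\in L^p\}$ onto $F^p_v$.
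\end{theorem}

\section{Plane domains}\label{sec:plane}

For a compact set $K\subset\C$, $R(K)$ is the uniform closure of the rational functions with poles off $K$. The algebra $A(K)$ consists of the continuous functions on $K$ that are analytic in its interior. In this section small holes take the place of the weight.

\begin{lem}\label{lem:holes}
For every $n$ and $\eps$ there are finitely many open discs $\Delta_t$, with disjoint closures contained in $\D$, such that $H^\infty(\D\setminus\bigcup\overline{\Delta_t})$ has an $(n,\eps)$-system with constant $4$. Moreover, the $g_k$ are rational functions with poles in $\bigcup\Delta_t$, and (\ref{eq:S1}) holds for the supremum norm on $\C\setminus\bigcup\Delta_t$.
\end{lem}

\begin{proof}
Choose $M\ge2$ with $2n\eps^M\le\eps$, and let $G$ be the group of $M$-th roots of unity. Consider the tree $\bigcup_{k\le n}G^k$, where the word $(s_1,\dots,s_k)$ has label $\eps s_k$. Define $z_s$ and $\zeta_t$ by (\ref{eq:points}). For each inner vertex $t$ let
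$$\Delta_t=D(z_t,\ell^{|t|+1}),$$
so that $|\zeta_t|=1$ on $\partial\Delta_t$. All the discs and points shrink to $0$ as $\ell\to0$.

For distinct inner vertices $s$ and $t$, the limit (\ref{eq:limit}) holds uniformly when $z_s$ is replaced by any $z\in\overline{\Delta_s}$. Indeed, if $s$ is not an ancestor of $t$, the radius of $\Delta_s$ is $o(|z_s-z_t|)$. If $s$ is an ancestor of $t$, then $|z_s-z_t|/\ell^{|s|+1}\to1/\eps\ge2$, and so $\zeta_t=O(\ell)$ on $\overline{\Delta_s}$. All the limits have modulus at most $\eps$. In particular, for small $\ell$ the closed discs are disjoint and do not contain the points $z_x$, $x\in G^n$.

Let $\Sigma=G^n$ with the uniform measure and coordinates $x_k$. Put
$$Vf(x)=f(z_x),\qquad g_k=\eps^{-1}\sum_{|t|=k-1}\zeta_t.$$
Then $g_k(z_x)\to x_k$, which gives (\ref{eq:S3}). On $\partial\Delta_s$ the modulus of $g_k$ tends uniformly to $1$, $1/\eps$ or $0$, according as $k\le|s|$, $k=|s|+1$ or $k>|s|+1$. The $g_k$ vanish at infinity. So for small $\ell$ the maximum principle gives (\ref{eq:S1}) on $\C\setminus\bigcup\Delta_t$, with $\Lambda=2$.

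Now let $f$ be analytic and bounded by $1$ on $\D\setminus\bigcup\overline{\Delta_t}$. For $z$ in this set with $|z|<1/2$, Cauchy's formula gives
$$f(z)=f_0(z)+\sum_t\sum_{m\ge1}a_{t,m}\zeta_t(z)^m.$$
Here $f_0$ is the Cauchy integral of $f$ over $|z|=1/2$. The $a_{t,m}$ are Laurent coefficients of $f$ in a thin annulus around $\Delta_t$, so $|a_{t,m}|\le1$. By (\ref{eq:limit}),
$$f(z_x)=f_0(0)+\sum_{i=1}^n\sum_{m\ge1}a_{(x_1,\dots,x_{i-1}),m}\,(\eps x_i)^m+o(1)$$
as $\ell\to0$, uniformly in $f$ and $x$.

Multiply by $\bar x_k$ and take the mean. The constant and the terms with $i<k$ contribute nothing. The term $i=k$ contributes at most $2\eps$. For $i>k$ only the multiples $m$ of $M$ survive, so each such term contributes at most $2\eps^M$. Altogether
$$|(Uf)_k|\le2\eps+2n\eps^M+o(1)\le4\eps$$
for small $\ell$. This is (\ref{eq:S2}).
\end{proof}

\begin{theorem}\label{th:plane}
There is a domain $\Omega$, obtained from $\D$ by removing a sequence of disjoint closed discs which accumulate only at $1$, such that all the conclusions of Proposition \ref{prop:system} hold for $H^\infty(\Omega)$, $A(\overline\Omega)$ and $R(\overline\Omega)$. In particular, $H^\infty(\Omega)$ is not isomorphic to $H^\infty(\D)$. The algebras $A(\overline\Omega)$ and $R(\overline\Omega)$ are isomorphic neither to the disc algebra nor to a space $C(S)$.
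\end{theorem}

\begin{proof}
Enumerate the pairs $(n,\eps)$ by $j\ge1$. Map $\D$ affinely onto the disc $D_j=D(1-2^{-j},2^{-j-2})$, and remove from $D_j$ the images of the closed discs that Lemma \ref{lem:holes} provides for the $j$-th pair. The discs $D_j$ are disjoint, so what remains of $\D$ is a domain $\Omega$ of the required form.

The transplanted functions $g_k$ belong to $R(\overline\Omega)$ and satisfy (\ref{eq:S1}) on $\overline\Omega$. The transplanted operator $V$ acts on $H^\infty(\Omega)$ by restriction to $\Omega\cap D_j$. Since $R(\overline\Omega)\subset A(\overline\Omega)\subset H^\infty(\Omega)$ isometrically, each of the three spaces has an $(n,\eps)$-system with constant $4$ for every pair. Proposition \ref{prop:system} completes the proof.
\end{proof}

\begin{rmk}
Three questions are not settled here. The proof of Proposition \ref{prop:system}(i) needs $q>2$, and we do not know whether Grothendieck's theorem holds for every space $H^\infty_v$ or every plane domain. We have a continuum of isomorphism classes only for $1<p<2$. Finally, for $p<\infty$ we do not know whether the examples can be chosen with $-\log v$ subharmonic.
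\end{rmk}

\end{document}
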